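# A short proof that supersingular representations of GL₂(F) are not finitely presented

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F\neq\mathbb Q_p$ be a finite extension of $\mathbb Q_p$. Schraen (for $F$ quadratic) and Wu (in general) proved that no supersingular mod $p$ representation of $\mathrm{GL}_2(F)$ is finitely presented. We give a short proof, uniform in $p$, $F$ and the weight. It uses no coherent rings, no Tor groups and no computation in the universal supersingular module. The hypothesis $F\ne\mathbb Q_p$ enters once: the ring $k[[\mathcal O_F]]$ contains two coprime non-units.

## 1. Introduction

Let $F/\mathbb Q_p$ have degree $d$, ring of integers $\mathcal O$ and uniformizer $\varpi$. Put $G=\mathrm{GL}_2(F)$ and $K=\mathrm{GL}_2(\mathcal O)$, and let $Z$ be the centre of $G$. All representations are smooth, over a field $k$ of characteristic $p$.

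A representation of $G$ is *finitely presented* if it is the quotient of a compact induction $\mathrm{ind}_{KZ}^G\sigma$, with $\dim_k\sigma<\infty$, by a finitely generated subrepresentation. For $k$ algebraically closed, an irreducible representation with central character is *supersingular* if it is a quotient of $\mathrm{ind}_{KZ}^G\sigma/(T)$ for some irreducible $\sigma$. Here $T$ is the Hecke operator of Barthel and Livné [BL]. Admissibility is not assumed.

**Theorem 1** (Schraen [Sc] for $d=2$; Wu [Wu] in general). *Let $k$ be algebraically closed and $d\ge2$. No supersingular representation of $G$ is finitely presented.*

For $d=1$, every supersingular representation is finitely presented, by Breuil [Br].

**Previous work.** The simplest proof of Theorem 1 known to me is Wu's, which streamlines and extends Schraen's. It combines:

1. Hu's finiteness theorem [Hu, Théorème 1.3];
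2. Emerton's theory of coherent skew polynomial rings and their Tor groups [Em];
3. Schraen's filtration and finite-presentation lemmas for modules over these rings, the second of which relies on [HMS];
4. the computation of the effect of $T$ on Tor groups;
5. an explicit construction of invariant vectors in the universal module, using Witt vector arithmetic, with separate cases according to the ramification of $F$ and the weight $\sigma$.

**What is new.** We replace (2)–(5) by one elementary statement about modules over a power series ring, Proposition 3. What we need of (1) is reproved in Lemmas 4 and 5. The argument also proves a more general statement, with no irreducibility hypothesis.

To state it, let $I_1\subset K$ be the group of matrices that are upper unipotent modulo $\varpi$, and put
$$
U=\begin{pmatrix}1&\mathcal O\\0&1\end{pmatrix},\qquad \alpha=\begin{pmatrix}\varpi&0\\0&1\end{pmatrix},\qquad U_n=\alpha^nU\alpha^{-n}.
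$$
Let $R_n$ be any set of representatives for $U/U_n$. For a representation $\pi$ of $G$, define $S\colon\pi^U\to\pi^U$ by $Sv=\sum_{u\in R_1}u\alpha v$. Then
$$
S^nv=\sum_{u\in R_n}u\alpha^nv. \tag{1}
$$

**Theorem 2.** *Let $k$ be any field of characteristic $p$, let $d\ge2$, and let $\pi$ be a finitely presented representation of $G$. If every vector of $\pi^{I_1}$ is killed by a power of $S$, then $\mathrm{SL}_2(F)$ acts trivially on $\pi$.*

The proof of Theorem 2 uses only textbook facts. To deduce Theorem 1 we use the following standard form of supersingularity. It holds for every $F$, including $\mathbb Q_p$, and does not involve finite presentation.

**Fact** ([Hu, Lemme 2.9]). *If $\pi$ is supersingular, every vector of $\pi^{I_1}$ is killed by a power of $S$.*

This is a direct translation of the Barthel–Livné theory, and works over any algebraically closed $k$. The space $\pi^{I_1}$ is spanned by eigenvectors $v$ of the Iwahori subgroup. If $w=Sv$ is nonzero, it generates an irreducible $KZ$-representation $\sigma$ of dimension greater than one. The operators $T$ and $S$ then agree on $w\in\sigma\subset\mathrm{ind}_{KZ}^G\sigma$, and the map $\mathrm{ind}_{KZ}^G\sigma\to\pi$ is killed by a power of $T$. See [Pa, Lemmas 3.1 and 3.2, and the proofs of Corollary 3.3 and Lemma 4.1].

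*Proof of Theorem 1 from Theorem 2.* Suppose $\pi$ is supersingular and finitely presented. By the Fact and Theorem 2, the action of $G$ factors through the determinant. The finite-index subgroup $Z\cdot\mathrm{SL}_2(F)$ acts by scalars, so the irreducible representation $\pi$ is finite-dimensional, hence a character. But characters are not supersingular [BL]. ∎

**Credit.** Lemmas 4 and 5 are versions of arguments of Hu [Hu]; the space $D$ below is modelled on his canonical diagram. The idea of dualizing the part of $\pi$ carried by a half-tree comes from Colmez [Co] and Emerton [Em], and is also used in [Sc]. The extension of linear forms in Proposition 3 is the algebraic Hartogs principle.

## 2. A statement in commutative algebra

Since $U\simeq\mathbb Z_p^d$, we have
$$
A:=\varprojlim_j k[U/U_j]\simeq k[[X_1,\dots,X_d]].
$$
Its maximal ideal $\mathfrak m=(X_1,\dots,X_d)$ is the augmentation ideal. Fix $n\ge1$ and write $R=R_n$. Let $\phi\colon A\to A$ be induced by $u\mapsto\alpha^nu\alpha^{-n}$. We use two properties of $\phi$.

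**(A)** *Every $a\in A$ is uniquely of the form $\sum_{u\in R}u\,\phi(a_u)$ with $a_u\in A$.* This is the decomposition of $U$ into cosets of $U_n$.

**(B)** *If an ideal $J\subset\mathfrak m$ satisfies $J\subset A\phi(J)$, then $J=0$.* Indeed, iterating gives $J\subset A\phi^j(\mathfrak m)$, so $J$ maps to zero in $k[U/U_{nj}]$ for every $j$.

For an $A$-module $M$, put $\phi^*M=A\otimes_{\phi,A}M$, so that $1\otimes am=\phi(a)\otimes m$. By (A), we have $\phi^*M=\bigoplus_{u\in R}u\otimes M$ as a vector space, and each summand is a copy of $M$.

**Proposition 3.** *Let $d\ge2$ and let $M$ be a finitely generated $A$-module. Suppose there is an $A$-linear map $\theta\colon M\to\phi^*M$ with finite-dimensional kernel and cokernel, such that $\theta(M)\subset\mathfrak m\,\phi^*M$. Then $M$ is finite-dimensional over $k$.*

*Proof.* We apply (B) to two ideals.

*Step 1: $\mathrm{Hom}_A(M,A)=0$.* Let $\tau\subset A$ be the sum of the images of all $A$-linear maps $M\to A$, and let $f$ be one such map.

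We first show that $f$ factors through $\theta$. Choose $r\geq1$ such that $\xi=X_1^r$ and $\eta=X_2^r$ kill the kernel and cokernel of $\theta$. Since $A$ is a domain, $f$ kills $\ker\theta$, so it induces $f'\colon\theta(M)\to A$. For $z\in\phi^*M$, both $\xi z$ and $\eta z$ lie in $\theta(M)$, and
$$
\eta\, f'(\xi z)=\xi\, f'(\eta z).
$$
As $\xi$ and $\eta$ are coprime in the factorial ring $A$, the element $\xi$ divides $f'(\xi z)$. Thus $g(z)=f'(\xi z)/\xi$ defines an $A$-linear map $g\colon\phi^*M\to A$ with $f=g\circ\theta$.

Using (A), write $g(1\otimes m)=\sum_{u\in R}u\,\phi(g_u(m))$. Since $g(1\otimes am)=\phi(a)g(1\otimes m)$, uniqueness in (A) shows that each $g_u\colon M\to A$ is $A$-linear. Hence $g(\phi^*M)\subset A\phi(\tau)$, and
$$
f(M)=g(\theta(M))\subset\mathfrak m\cdot A\phi(\tau).
$$
Summing over $f$ gives $\tau\subset\mathfrak m\cap A\phi(\tau)$. By (B), $\tau=0$.

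*Step 2.* It follows that $M$ is a torsion module. Otherwise $M\otimes_A\mathrm{Frac}(A)$ would carry a nonzero linear form, and clearing denominators would give a nonzero map $M\to A$. Since $M$ is finitely generated, its annihilator is nonzero. Hence the larger ideal
$$
J=\{a\in A:\ \dim_k aM<\infty\}
$$
is nonzero.

Let $a=\sum_u u\,\phi(a_u)\in J$. The space $a\,\phi^*M$ is finite-dimensional, because $a\,\theta(M)=\theta(aM)$ is finite-dimensional and $\theta(M)$ has finite codimension. It contains
$$
a(1\otimes m)=\sum_{u\in R}u\otimes a_um
$$
for every $m\in M$. Projecting to the summand $u\otimes M$ shows that $a_u\in J$. So $J\subset A\phi(J)$. As $J\ne0$, property (B) forces $J\not\subset\mathfrak m$. Thus $1\in J$, as required. ∎

## 3. Two lemmas on representations

**Lemma 4.** *Let $\pi$ be a representation of $G$. If every vector of $\pi^{I_1}$ is killed by a power of $S$, then so is every vector of $\pi^U$.*

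*Proof.* Let $N\subset\pi^U$ be the space of vectors killed by a power of $S$, and let $H$ be the diagonal subgroup of $I_1$. Since $H$ normalizes $U$ and commutes with $\alpha$, it acts on $\pi^U$ and commutes with $S$.

Suppose $N\neq\pi^U$. The pro-$p$ group $H$ fixes a nonzero class $v+N$ in $\pi^U/N$. The finitely many vectors $hv-v$, for $h\in H$, lie in $N$. So for large $i$ the vector $w=S^iv$ is fixed by $H$ and $U$, and $w\notin N$.

Put $\bar U=\left(\begin{smallmatrix}1&0\\ \varpi\mathcal O&1\end{smallmatrix}\right)$. By smoothness, $\alpha^{-j}\bar U\alpha^j$ fixes $w$ for some $j\ge1$. Then $\alpha^jw$ is fixed by $U_jH\bar U$, which is the subgroup of $I_1$ with upper right entry in $\varpi^j\mathcal O$. Since $I_1=UH\bar U$, the set $R_j$ represents the left cosets of this subgroup in $I_1$. By (1), $S^jw\in\pi^{I_1}\subset N$. This contradicts $w\notin N$. ∎

We now use the Bruhat–Tits tree. Identify its vertex set $G/KZ$ with the set of discs in $F$ by
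$$
\begin{pmatrix}a&b\\0&1\end{pmatrix}KZ\longmapsto b+a\mathcal O.
$$
Each disc is adjacent to its maximal proper subdiscs. Let $Y$ be the set of discs contained in $\mathcal O$. It is joined to its complement $Y^c$ by the single edge $\{\mathcal O,\varpi^{-1}\mathcal O\}$, and it satisfies $UY=Y$ and $\alpha Y\subset Y$. The partition of $\mathcal O$ into classes modulo $\varpi^n$ shows that
$$
\text{the sets }u\alpha^nY\ (u\in R_n)\text{ are disjoint and cover all but finitely many vertices of }Y. \tag{2}
$$

Let $\pi=V/W$ be finitely presented, with $V=\mathrm{ind}_{KZ}^G\sigma$ and $W$ finitely generated. Decompose $V=\bigoplus_xV_x$ over the vertices, so that $\dim_k V_x=\dim_k\sigma$ and $gV_x=V_{gx}$. For a set $E$ of vertices, put $V_E=\bigoplus_{x\in E}V_x$. Let $P$ and $Q$ be the images of $V_Y$ and $V_{Y^c}$ in $\pi$, and put $D=P\cap Q$. The space $P$ is stable under $U$ and $\alpha$, and it generates $\pi$.

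**Lemma 5.**

(a) *$D$ is finite-dimensional.*

(b) *If $\sum_{u\in R_n}u\alpha^nv_u=0$ with all $v_u\in P$, then all $v_u$ lie in $D$.*

*Proof.* (a) Since $W$ is finitely generated, there is an $r$ such that $W$ is spanned by elements each supported in a ball of radius $r$ in the tree. Let $E$ be the union of the balls of radius $r$ that meet both $Y$ and $Y^c$. Each of these contains the vertex $\mathcal O$, so $E$ is finite.

Let $v\in D$ be the image of both $f\in V_Y$ and $f'\in V_{Y^c}$. Write $f-f'=\sum_i\rho_i$, with each $\rho_i\in W$ supported in a ball of radius $r$. Restricting to $Y$ gives $f=\sum_i\rho_i|_Y$. If the $i$-th ball lies in $Y$ or in $Y^c$, then $\rho_i|_Y$ is $\rho_i$ or $0$, and so vanishes in $\pi$. Otherwise $\rho_i|_Y\in V_E$. Hence $D$ lies in the image of the finite-dimensional space $V_E$.

(b) We have $v_u=-\sum_{u'\ne u}(u\alpha^n)^{-1}u'\alpha^nv_{u'}$. By (2), $(u\alpha^n)^{-1}u'\alpha^nY\subset Y^c$ for $u'\neq u$. So $v_u\in Q$. ∎

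## 4. Proof of Theorem 2

Let $\pi$ be as in Theorem 2, and let $P$ and $D$ be as above. We apply Proposition 3 to the dual of $P$.

**Finiteness.** By Lemma 4, each $v\in P^U$ is killed by a power of $S$. By (1) and Lemma 5(b), this implies $v\in D$. So $P^U$ is finite-dimensional, and we may fix $n\ge1$ with
$$
S^n(P^U)=0.
$$
Use this $n$ to define $R$ and $\phi$ as in §2. The map
$$
\mu\colon\bigoplus_{u\in R}P\longrightarrow P,\qquad (v_u)\longmapsto\sum_{u\in R}u\alpha^nv_u
$$
has finite-dimensional kernel by Lemma 5, and finite-dimensional cokernel by (2).

**The module $M$.** As a smooth representation of $U$, the space $P$ is an $A$-module in which each vector is killed by a power of $\mathfrak m$. It satisfies $\alpha^n(av)=\phi(a)\alpha^nv$. Put $M=\mathrm{Hom}_k(P,k)$, with $(am)(v)=m(av)$.

The space $P^U$ is the kernel of $(X_1,\dots,X_d)\colon P\to P^{\oplus d}$. Dualizing gives
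$$
\mathfrak mM=\{m\in M:\ m|_{P^U}=0\}. \tag{3}
$$
So $M/\mathfrak mM$ is finite-dimensional. Also $\bigcap_j\mathfrak m^jM=0$, because an element of $\mathfrak m^jM$ vanishes on all vectors killed by $\mathfrak m^j$. By Nakayama's lemma for separated modules over a complete ring [Ma, Theorem 8.4], $M$ is finitely generated.

**The map $\theta$.** For $m\in M$ and $u\in U$, define $m_u\in M$ by $m_u(v)=m(u\alpha^nv)$. Put
$$
\theta\colon M\to\phi^*M,\qquad\theta(m)=\sum_{u\in R}u^{-1}\otimes m_u .
$$
The elements $u^{-1}$ also represent $U/U_n$, so $\phi^*M=\bigoplus_{u\in R}u^{-1}\otimes M$. In this decomposition $\theta$ is the transpose of $\mu$. Hence its kernel and cokernel are finite-dimensional.

To see that $\theta$ is $A$-linear, note that for $w\in U$ and $a\in A$,
$$
m_{u\phi(w)}=w\,m_u,\qquad (wm)_u=m_{wu},\qquad(\phi(a)m)_u=a\,m_u .
$$
The first identity shows that $u^{-1}\otimes m_u$ depends only on the coset $uU_n$. The second then gives $\theta(wm)=w\,\theta(m)$. The third gives $\theta(\phi(a)m)=\phi(a)\theta(m)$. By (A), $\theta$ is $A$-linear.

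Finally, since $u^{-1}\equiv1\pmod{\mathfrak m}$, we have
$$
\theta(m)\equiv1\otimes\sum_{u\in R}m_u\pmod{\mathfrak m\,\phi^*M}.
$$
On $P^U$, the form $\sum_um_u$ equals $m\circ S^n=0$. By (3) it lies in $\mathfrak mM$. As $\phi(\mathfrak m)\subset\mathfrak m$, we get $\theta(M)\subset\mathfrak m\,\phi^*M$.

**Conclusion.** By Proposition 3, $M$ is finite-dimensional, and hence so is $P$. Therefore $\alpha P=P$, and the subgroup of $G$ fixing $P$ pointwise is open and normalized by $\alpha$. Such a subgroup contains all upper and all lower unipotent matrices, so it contains $\mathrm{SL}_2(F)$. Since $\mathrm{SL}_2(F)$ is normal in $G$ and $P$ generates $\pi$, the group $\mathrm{SL}_2(F)$ acts trivially on $\pi$. ∎

**Remark.** The hypothesis $d\ge2$ was used only to choose the coprime elements $\xi,\eta$ in Proposition 3. For $d=1$ the proposition is false: take $M=A=k[[X]]$, identify $\phi^*A$ with $A$, and let $\theta$ be multiplication by $X$. This is the only point at which the argument fails for $\mathrm{GL}_2(\mathbb Q_p)$.

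## References

Statement numbers in [Hu] and [Pa] refer to the arXiv versions.

[BL] L. Barthel and R. Livné, *Irreducible modular representations of GL₂ of a local field*, Duke Math. J. 75 (1994), 261–292.

[Br] C. Breuil, *Sur quelques représentations modulaires et p-adiques de GL₂(ℚₚ). I*, Compositio Math. 138 (2003), 165–188.

[Co] P. Colmez, *Représentations de GL₂(ℚₚ) et (φ,Γ)-modules*, Astérisque 330 (2010), 281–509.

[Em] M. Emerton, *On a class of coherent rings, with applications to the smooth representation theory of GL₂(ℚₚ) in characteristic p*, preprint, 2008.

[Hu] Y. Hu, *Diagrammes canoniques et représentations modulo p de GL₂(F)*, J. Inst. Math. Jussieu 11 (2012), 67–118; arXiv:0904.3991.

[HMS] Y. Hu, S. Morra and B. Schraen, *Sur la fidélité de certaines représentations de GL₂(F) sous une algèbre d'Iwasawa*, Rend. Semin. Mat. Univ. Padova 131 (2014).

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

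[Pa] V. Paškūnas, *On the restriction of representations of GL₂(F) to a Borel subgroup*, Compositio Math. 143 (2007), 1533–1544; arXiv:math/0610156.

[Sc] B. Schraen, *Sur la présentation des représentations supersingulières de GL₂(F)*, J. Reine Angew. Math. 704 (2015), 187–208; arXiv:1201.4255.

[Wu] Z. Wu, *A note on presentations of supersingular representations of GL₂(F)*, Manuscripta Math. 165 (2021), 583–596; arXiv:1911.12030.
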